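\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathtt{i}}

\begin{document}

\title{Separation of Variables and Mirrors of\\ the Johnson--Koll\'ar del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
Corti and Gugiatti proved that, for every positive integer $k$, the regularised $I$-function of the del Pezzo surfaces $X_{8k+4}\subset \PP(2,2k+1,2k+1,4k+1)$ is a period of an explicit pencil of hyperelliptic curves of genus $3k+1$. We give a simpler proof, for the same curves, the same differential form and the same cycle. After a birational change of coordinates, Cauchy's integral for the $j$-th coefficient of the period becomes a product of two integrals in one variable, and the binomial theorem evaluates both. The proof needs no asymptotics of branch points, no multiple series and no summation formula.
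\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

We first state the theorem, then discuss earlier work and the idea of the proof, and end with a question.

\subsection{Results}
\label{sec:results}

Let $k$ be a positive integer. The theorem compares the power series
\begin{equation}
\label{eq:I}
\widehat{I}_k(\alpha)=\sum_{j=0}^\infty
\frac{\bigl((8k+4)j\bigr)!\,j!}{(2j)!\,\bigl((2k+1)j\bigr)!^2\,\bigl((4k+1)j\bigr)!}\ \alpha^j
\end{equation}
with an integral on the curve $Y_{k,\alpha}\subset\PP(1,1,3k+2)$, $\alpha\in\CC^\times$, whose affine equation is
\begin{equation}
\label{eq:Y}
\alpha y^2=h_{k,\alpha}(t),\qquad
h_{k,\alpha}(t)=t\,\bigl(4t^{2k+1}+\alpha\bigr)
\bigl(-64t^{4k+2}+t^{4k+1}-32\alpha t^{2k+1}-4\alpha^2\bigr).
\end{equation}
The general curve of this pencil is nonsingular of genus $3k+1$, \emph{see} Remark~\ref{rem:genus}.

\begin{thm}[Main Theorem; Corti--Gugiatti {\cite[Theorem~4]{CG}}]
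\label{thm:main}
Let $k$ be a positive integer and let $0<|\alpha|<4^{-(8k+3)}$. Then $\widehat{I}_k(\alpha)=\pi_k(\alpha)$, where
\begin{enumerate}[(A)]
\item $\widehat{I}_k(\alpha)$ is the sum of the series~\eqref{eq:I}, and
\item $\pi_k(\alpha)$ is the period
\[
\pi_k(\alpha)=\frac{1}{2\pi\ii}\oint_{\gamma_{k,\alpha}}\frac{t^{2k}\,dt}{y}
\]
over the cycle $\gamma_{k,\alpha}\subset Y_{k,\alpha}$ of Corti and Gugiatti, which we construct in Section~\ref{sec:periods}.
\end{enumerate}
\end{thm}

In \cite{CG} the cycle is defined, and the identity is proved, for $|\alpha|$ sufficiently small. The explicit bound above is a by-product of our argument. As in \cite{CG}, other values of $\alpha$ are reached by analytic continuation.

\subsection{Context and a few words on the proof}
\label{sec:context}

The series $\widehat{I}_k$ is the regularised $I$-function of the surfaces $X_{8k+4}\subset\PP(2,2k+1,2k+1,4k+1)$ of Johnson and Koll\'ar~\cite{JK}. The main Theorem says that the pencil~\eqref{eq:Y} is their Landau--Ginzburg mirror in the sense of~\cite{CG}.
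\smallskip

The only earlier proof that we know is the original one.\footnote{Our numbered references and our comparison are to the January 2019 preprint version of \cite{CG}. That paper also relates the pencil to the cohomology of a family of $3$-folds \cite[Theorem~6]{CG}. This is a separate result, which we neither use nor reprove.} It estimates the $6k+4$ branch points in order to construct the cycle. It then expands the integrand as a triple series, integrates term by term, and sums the result by the Chu--Vandermonde formula.
\smallskip

We integrate over $\alpha$ as well as over $t$. The $j$-th coefficient of the period is the mean value, on a real $2$-torus, of $\alpha^{-j}$ divided by two square roots. Our observation is that the two radicands are birational coordinates on the $(t,\alpha)$-plane, and that $\alpha$ is \emph{a function of the first times a function of the second}. The variables therefore separate, and no sum arises.
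\smallskip

The factorisation of the integrand into two square roots is taken from~\cite{CG}. Our change of coordinates is a monomial map followed by a mutation, and the use of such maps to transform period integrals goes back to Galkin and Usnich~\cite{GU} and to Akhtar, Coates, Galkin and Kasprzyk~\cite{ACGK}. Potentials in product form also underlie the splitting of hypergeometric data by Beukers, Cohen and Mellit \cite[Section~6]{BCM}, Roberts and Rodriguez Villegas \cite[Section~7]{RRV}, and Gugiatti and Rodriguez Villegas \cite[Section~1.3]{GRV}. We use no result from any of these papers: the proof rests on Cauchy's formula for Laurent coefficients and on the binomial theorem.

\subsection{Further questions}
\label{sec:questions}

Besides the series $X_{8k+4}$, the list in~\cite{JK} contains $22$ sporadic families. Corti, Gugiatti and Rodriguez Villegas~\cite{CGRV} found a mirror pencil of curves for one of them, $X_{18}\subset\PP(2,3,5,9)$. Which of the sporadic families have a mirror whose period can be computed by separating variables?

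\subsection{Structure of the paper}
\label{sec:structure}

Section~\ref{sec:periods} contains the whole proof, including the construction of the cycle. Section~\ref{sec:relation}, on which the proof does not depend, compares it with the original argument and explains how to recover the pencil from the series.

\section{Proof of the main Theorem}
\label{sec:periods}

We introduce two coordinates, use them to write down the cycle, and then compute the period. All circles are centred at the origin and oriented anticlockwise. We write $[z^l]f$ for the coefficient of $z^l$ in the Taylor series of $f$ at $0$; it is zero if $l<0$.

\paragraph{The coordinates}
Put $n=2k+1$ and
\[
u=\frac{t^n}{\alpha},\qquad v=t\,\frac{(1+4u)^2}{u^2}.
\]
The middle factor of $h_{k,\alpha}$ is $\alpha(1+4u)$, and the last factor is $t^{2n-1}-4(4t^n+\alpha)^2=t^{2n-1}(1-4v)$. So Equation~\eqref{eq:Y} reads
\begin{equation}
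\label{eq:curve}
y^2=t^{2n}(1+4u)(1-4v).
\end{equation}
Substituting $t=vu^2/(1+4u)^2$ in $1/\alpha=u/t^n$ gives the key identity
\begin{equation}
\label{eq:key}
\frac1\alpha=\frac{(1+4u)^{2n}}{u^{2n-1}}\cdot\frac1{v^n}.
\end{equation}

\paragraph{The cycle of integration}
The bound $|\alpha|<4^{-(8k+3)}$ says exactly that there is a radius $\rho$ with
\begin{equation}
\label{eq:rho}
\bigl(4|\alpha|\bigr)^{\frac{2}{2n-1}}<\rho<\bigl(|\alpha|/4\bigr)^{\frac1n}.
\end{equation}
Choose any such $\rho$. On the circle $|t|=\rho$ we have
\begin{equation}
\label{eq:small}
0<|u|=\frac{\rho^n}{|\alpha|}<\frac14
\qquad\text{and}\qquad
0<|v|<\frac{4\rho}{|u|^2}=\frac{4|\alpha|^2}{\rho^{2n-1}}<\frac14.
\end{equation}
Hence the principal square roots of $1+4u$ and $1-4v$ are defined there. By~\eqref{eq:curve}, the formula $y=t^n\sqrt{1+4u}\,\sqrt{1-4v}$ lifts the circle to a closed loop $\gamma_{k,\alpha}\subset Y_{k,\alpha}$, and
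\begin{equation}
\label{eq:period}
\pi_k(\alpha)=\frac1{2\pi\ii}\oint_{|t|=\rho}\frac{1}{\sqrt{1+4u}\,\sqrt{1-4v}}\,\frac{dt}{t}.
\end{equation}
This is the cycle of \cite[Section~3]{CG}. The radius chosen there satisfies $|\alpha|^{2/(2n-1)}\ll\rho\ll|\alpha|^{1/n}$, hence~\eqref{eq:rho}. The lift chosen there is the one on which these same two square roots are given by their binomial series, that is, are principal.

\paragraph{Proof of the main Theorem}
Keep $\rho$ fixed and let $\alpha$ vary in the open annulus defined by~\eqref{eq:rho}. The integral~\eqref{eq:period} is holomorphic on this annulus, so it is the sum of a Laurent series $\sum_{j\in\ZZ}c_j\alpha^j$. If $|\alpha|=r$ is a circle in the annulus, then
\[
c_j=\frac1{(2\pi\ii)^2}\oint_{|t|=\rho}\oint_{|\alpha|=r}
\frac{\alpha^{-j}}{\sqrt{1+4u}\,\sqrt{1-4v}}\,\frac{d\alpha}{\alpha}\,\frac{dt}{t}.
\]
The operation $\frac1{2\pi\ii}\oint(\,\cdot\,)\frac{dz}{z}$ is the mean value over a circle, so it is unchanged when the variable $z$ is replaced by $\lambda z$ or $\lambda/z$, with $\lambda\in\CC^\times$ constant. We do this twice. With $t$ fixed, replace the variable $\alpha$ by $u$; it runs over the circle $|u|=\rho^n/r$, which does not depend on $t$. Then exchange the two integrals and, with $u$ fixed, replace the variable $t$ by $v$. Writing $m=nj$ and using~\eqref{eq:key}, we obtain
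\[
c_j=\frac1{2\pi\ii}\oint\frac{(1+4u)^{2m-\frac12}}{u^{2m-j}}
\left(\frac1{2\pi\ii}\oint\frac{(1-4v)^{-\frac12}}{v^{m}}\,\frac{dv}{v}\right)\frac{du}{u}.
\]
The radius of the inner circle depends on $u$, but by~\eqref{eq:small} all the radii are less than $\frac14$. Cauchy's formula therefore gives
\begin{equation}
\label{eq:product}
c_j=[u^{2m-j}](1+4u)^{2m-\frac12}\ \cdot\ [v^m](1-4v)^{-\frac12}.
\end{equation}
For $j<0$ the second factor is zero. For $j\geq0$ we apply the binomial theorem, and then the identity $2\cdot6\cdots(4l-2)=(2l)!/l!$ with $l=2m,\,j,\,m$:
\begin{equation}
\label{eq:factorials}
c_j=\frac{(4j+2)(4j+6)\cdots(8m-2)}{(2m-j)!}\cdot\frac{2\cdot6\cdots(4m-2)}{m!}
=\frac{(4m)!\,j!}{(2m)!\,(2j)!\,(2m-j)!}\cdot\frac{(2m)!}{m!^2}.
\end{equation}
The factors $(2m)!$ cancel. As $m=(2k+1)j$, what remains is the coefficient of $\alpha^j$ in~\eqref{eq:I}. \qed

\section{Relations to the work of Corti and Gugiatti}
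\label{sec:relation}

\subsection{The two proofs}
\label{sec:comparison}

The original proof consists of three lemmas, and none of them is needed here.
\begin{enumerate}[(i)]
\item \cite[Lemma~16]{CG} finds the asymptotic size of every root of $h_{k,\alpha}$, to show that the circle encloses an even number of branch points and so lifts to a loop. Here the inequalities~\eqref{eq:small} give the lift by a formula. The original proof needs these inequalities too, for the convergence of its series.
\item \cite[Lemma~17]{CG} multiplies three binomial expansions, integrates the triple series term by term, and regroups the surviving terms by powers of $\alpha$. Each coefficient comes out as an alternating sum. Here the integrand is never expanded, and Equation~\eqref{eq:key} gives each coefficient as a product.
\item \cite[Lemma~18]{CG} evaluates that sum by the Chu--Vandermonde formula. This leads to the two binomial coefficients of~\eqref{eq:product}, which are then converted to factorials. Only the conversion remains here, as Equation~\eqref{eq:factorials}.
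\end{enumerate}

\subsection{The equation of the pencil}
\label{sec:pencil}

Corti and Gugiatti regard finding Equation~\eqref{eq:Y} and the cycle as the hard part of their theorem. They reach the equation through a del Pezzo fibration on a $3$-fold, which they find by the minimal model program. Read backwards, the proof above leads to it directly from the series.

Write the coefficient of $\widehat{I}_k$ as the product on the right of~\eqref{eq:factorials}. Both factors come from the classical infinite families of factorial ratios with algebraic generating function, \emph{see} \cite[Section~5]{RRV}. By~\eqref{eq:product}, their product is the constant term of
\[
\left(\frac{(1+4u)^{2n}}{u^{2n-1}v^n}\right)^{j}\frac{1}{\sqrt{(1+4u)(1-4v)}}.
\]
This points to the surface $\eta^2=(1+4u)(1-4v)$, fibred by the function $\alpha$ of Equation~\eqref{eq:key}, and to a cycle on which $|u|$ and $|v|$ are less than $\frac14$. In the $(u,v)$-plane a level curve of $\alpha$ has the equation
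\[
\alpha u=\left(\frac{vu^2}{(1+4u)^2}\right)^n.
\]
It is rational, with parameter the expression $t$ in parentheses. Its double cover is thus hyperelliptic, and setting $y=t^n\eta$ gives Equation~\eqref{eq:Y}.

\begin{rem}
\label{rem:genus}
The same coordinates confirm the genus stated in \cite[Remark~3]{CG}. The polynomial $h_{k,\alpha}$ has degree $6k+4$. Its three factors are pairwise coprime, and the first two have simple roots. At a multiple root of the third we have $v=\frac14$ and
\[
0=\frac tv\,\frac{\partial v}{\partial t}=1-\frac{2n}{1+4u},
\]
where the derivative is taken with $\alpha$ fixed. By~\eqref{eq:key} this forces $\alpha=(2n-1)^{2n-1}/(4^{4n-1}n^{2n})$. For every other $\alpha\in\CC^\times$, the curve $Y_{k,\alpha}$ is a double cover of $\PP^1$ with $6k+4$ distinct branch points, so it is nonsingular of genus $3k+1$.
\end{rem}

\end{document}
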